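\documentclass{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[Boundary area of critical metrics]{Boundary area of critical metrics of the volume functional: arbitrary boundary and a sharp gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every boundary component of a compact three-dimensional Miao-Tam critical metric satisfies the sharp area estimate known for connected boundary. No assumption is made on the scalar curvature, the orientability or the number of components. When the scalar curvature is nonnegative, the fundamental group is finite and the constant $4\pi$ bounds the total normalized area of the boundary. If the boundary is connected and the metric is not a geodesic ball, then $4\pi$ can be replaced by $4\pi/3$, and this constant is optimal. We also obtain the sharp area estimate for scalar flat critical metrics in dimension four.
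\end{abstract}

\maketitle

\section{Introduction}

Einstein metrics are the critical points of the total scalar curvature under a volume constraint. Miao and Tam \cite{MT1,MT2} exchanged the roles of the two quantities on a compact manifold with boundary: they fixed the scalar curvature and the boundary metric, and looked for critical points of the volume (see also \cite{CEM}). The Euler-Lagrange equation leads to the following notion.

\begin{definition}
A \emph{Miao-Tam critical metric} is a triple $(M^n,g,f)$, $n\ge3$, where $(M,g)$ is a compact connected Riemannian manifold with smooth nonempty boundary, and $f$ is a smooth function with $f^{-1}(0)=\partial M$ and
\begin{equation}\label{MT}
-(\Delta f)g+\nabla^2f-fRic=g.
\end{equation}
\end{definition}

Such a metric has constant scalar curvature $R$. On each component $\Sigma_i$ of $\partial M$ the function $|\nabla f|$ is a positive constant $k_i$, and $\Sigma_i$ is umbilical with mean curvature $H_i=\pm1/k_i$ \cite[Theorem 7]{MT1}. Two families of examples are relevant here.

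\begin{example}[\cite{MT1}]
Geodesic balls in $\mathbb R^n$, $\mathbb H^n$ and $\mathbb S^n$, other than the hemisphere, are Miao-Tam critical metrics. We refer to them simply as \emph{geodesic balls}.
\end{example}

\begin{example}[\cite{MT2}]\label{exwarped}
Suitable slabs in warped products of Schwarzschild type are Miao-Tam critical metrics with two boundary components. The symmetric slabs have $\mathbb Z_2$-quotients with connected boundary. Formulas are given in Section \ref{secsharp}.
\end{example}

The first family is characterized by the Einstein condition.

\begin{theorem}[Miao-Tam, {\cite[Theorem 1.1]{MT2}}]\label{thmMT}
An Einstein Miao-Tam critical metric is isometric to a geodesic ball.
\end{theorem}

In dimension three we write
\[
C_i=\frac R6+\frac1{4k_i^2}=\frac R6+\frac{H_i^2}{4},\qquad \Lambda=\sum_ik_iC_i|\Sigma_i|,
\]
and we drop the index when $\partial M$ is connected. Batista, Di\'ogenes, Ranieri and Ribeiro \cite[Theorem 2]{BDRR} proved that if $M^3$ is oriented, $\partial M$ is connected and $R\ge0$, then $\partial M$ is a sphere and
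\begin{equation}\label{old}
C|\partial M|\le4\pi,
\end{equation}
with equality only for geodesic balls. This is the analogue of a theorem of Boucher, Gibbons and Horowitz \cite{BGH} and Shen \cite{Shen} on static metrics. Barbosa, Lima and Freitas \cite{BLF} and Barros and Da Silva \cite{BS} extended \eqref{old} to $R<0$ when $C>0$. For further boundary estimates see \cite{DPR,DGR}.

For disconnected boundary, the best result we know is due to Baltazar, Batista and Ribeiro \cite{BBR}. For $f\ge0$ they showed that
\begin{equation}\label{BBR}
\sum k_i\big(2\pi\chi(\Sigma_i)-C_i|\Sigma_i|\big)\ge0,
\end{equation}
where the sum runs over the boundary components lying in one connected component of $\{f<\max f\}$. This controls an individual $\Sigma_i$ only when the maximum set of $f$ separates it from all the others. Our first result shows that each term of \eqref{BBR} is nonnegative, and that each single component bounds the whole sum $\Lambda$.

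\begin{theorem}\label{thmA}
Let $(M^3,g,f)$ be a Miao-Tam critical metric. Then every component $\Sigma_j$ of $\partial M$ satisfies
\begin{equation}\label{A1}
C_j|\Sigma_j|\le2\pi\chi(\Sigma_j)
\end{equation}
and
\begin{equation}\label{A2}
\sum_ik_iC_i|\Sigma_i|\le2\pi k_j\,\chi(\Sigma_j).
\end{equation}
Equality holds in either inequality, for some $j$, if and only if $(M,g)$ is a geodesic ball.
\end{theorem}

Inequality \eqref{A1} says that every boundary component has nonnegative Hawking mass. Inequality \eqref{A2} has the following consequence.

\begin{corollary}\label{corA}
Let $(M^3,g,f)$ be a Miao-Tam critical metric with all $C_i>0$, which is automatic if $R\ge0$. Then $\pi_1(M)$ is finite and
\begin{equation}\label{total}
\sum_iC_i|\Sigma_i|\le\frac{4\pi}{|\pi_1(M)|},
\end{equation}
with equality if and only if $(M,g)$ is a geodesic ball. If $M$ is orientable, then every $\Sigma_i$ is a sphere, and $M$ is diffeomorphic to a spherical space form with finitely many balls removed.
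\end{corollary}

The corresponding topological statement for static metrics is due to Ambrozio \cite[Theorem B]{Amb}. The constant $4\pi$ in \eqref{total} is approached by simply connected examples with two boundary components. For connected boundary, in contrast, there is a gap below the geodesic balls.

\begin{theorem}\label{thmB}
Let $(M^3,g,f)$ be a Miao-Tam critical metric which is not a geodesic ball. Then
\begin{equation}\label{B1}
\sum_ik_iC_i|\Sigma_i|<\frac{2\pi}3\sum_ik_i\,\chi(\Sigma_i).
\end{equation}
In particular, if $\partial M$ is connected, then
\begin{equation}\label{B2}
C|\partial M|<\frac{4\pi}3 .
\end{equation}
The constant $4\pi/3$ cannot be lowered, even among oriented examples with $R>0$ and $f\ge0$.
\end{theorem}

Theorem \ref{thmB} is the counterpart for \eqref{MT} of the static gap theorem of Ambrozio \cite[Theorems C and D]{Amb}, which rests on work of Gursky \cite{Gur}. Its proof also turns the pointwise condition $|\mathring{Ric}|^2\le R^2/6$ of \cite[Corollary 1]{BDRR}, where $R>0$, into a weaker integral condition.

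\begin{corollary}\label{corB}
A Miao-Tam critical metric $(M^3,g,f)$ with $f\ge0$ and
\[
\int_Mf|\mathring{Ric}|^2\le\frac{R^2}6\int_Mf+\frac R2\Vol(M)+\frac12\int_{\partial M}H
\]
is a geodesic ball.
\end{corollary}

In higher dimensions, the known analogues of \eqref{old} involve the total scalar curvature of the boundary, or assume that the boundary is Einstein \cite{CEM,BLF,BS,BBR}. In the scalar flat four-dimensional case neither is needed.

\begin{theorem}\label{thmC}
Let $(M^4,g,f)$ be a Miao-Tam critical metric with $R=0$. Then
\[
\Big(\int_{\partial M}H\Big)^2\le72\pi^2\Vol(M),
\]
with equality if and only if $(M,g)$ is a Euclidean ball. For connected boundary this reads $|\partial M|\le2\pi^2(3/H)^3$.
\end{theorem}

Theorems \ref{thmA} and \ref{thmB} both come from a divergence identity, in the spirit of Obata \cite{Ob}, which involves an arbitrary conformal change of $g$. For Theorem \ref{thmA} we insert a metric of Loewner-Nirenberg type \cite{LN} that is complete at just one boundary component. For Theorem \ref{thmB} we follow the strategy of \cite{Gur,Amb}, which plays a refined Kato inequality against a Yamabe-type inequality. The latter is proved here directly on $M$, for either sign of $f$ and any $R$. The proof of Theorem \ref{thmC} integrates over chords, as in Croke's isoperimetric inequality \cite{Cr}.

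Three questions are left open. We do not decide whether a simply connected three-dimensional critical metric with connected boundary must be a geodesic ball. We do not determine the best constant in \eqref{B2} for a fixed value of $R/H^2$. Apart from Theorem \ref{thmC}, we obtain nothing for $n\ge4$.

\section{Preliminaries}

Except in Section \ref{sec4d}, we take $n=3$. The interior of $M$ is connected, so $f$ has a sign. From now on we replace $f$ by $|f|$. With $E=\mathring{Ric}$ and $\ep=R/6$, equation \eqref{MT} becomes
\begin{equation}\label{eq}
\nabla^2f=fE-(\ep f+\mu)g,\qquad \Delta f=-3(\ep f+\mu),
\end{equation}
where $\mu=\frac12$ or $\mu=-\frac12$ according to the sign of the original potential. Since $R$ is constant, $\dv E=0$. We identify symmetric tensors with endomorphisms and omit the Riemannian measures from integrals.

For small $\delta\ge0$, let $\Sigma_i^\delta$ be the component of $\{f=\delta\}$ near $\Sigma_i$. We give it the unit normal $\nu=-\nabla f/|\nabla f|$, the second fundamental form $\II(U,V)=\langle\nabla_U\nu,V\rangle$ and the mean curvature $H=\tr\II$. On $\Sigma_i=\Sigma_i^0$, \eqref{eq} gives $\II=(\mu/k_i)g$ and $H_i=2\mu/k_i$. By the Gauss equation, the Gaussian curvature of $\Sigma_i$ is $C_i-E(\nu,\nu)$. Hence the Gauss-Bonnet theorem yields
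\begin{equation}\label{GB}
\int_{\Sigma_i}E(\nabla f,\nu)=k_i\big(2\pi\chi(\Sigma_i)-C_i|\Sigma_i|\big).
\end{equation}
Since $\dv(E\nabla f)=f|E|^2$, we recover the identity behind \eqref{old}:
\begin{equation}\label{basic}
\int_Mf|E|^2=2\pi\sum_ik_i\chi(\Sigma_i)-\Lambda .
\end{equation}
None of this requires an orientation.

Let $\mathcal C_{ijk}=\nabla_iE_{jk}-\nabla_jE_{ik}$ be the Cotton tensor, which is trace-free, and set
\[
\mathcal K=|\nabla E|^2+\tfrac12|\mathcal C|^2 .
\]
In our normalization, the Bochner formula of \cite{BDRR} reads as follows.

\begin{lemma}[{\cite[Theorem 3]{BDRR}}]\label{lemBochner}
We have
\[
\tfrac12\dv(f\nabla|E|^2)=f\mathcal K+6f\big(\ep|E|^2+\tr E^3\big)+3\mu|E|^2 .
\]
\end{lemma}

The next lemma is the three-dimensional form of the refined Kato inequality of Gursky and LeBrun \cite{GL}; compare \cite{Amb}. We include an algebraic proof.

\begin{lemma}\label{lemKato}
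We have $\big|\nabla|E|^2\big|^2\le\frac{12}5|E|^2\mathcal K$.
\end{lemma}

\begin{proof}
Choose an orthonormal basis such that $\nabla|E|^2$ is a multiple of $e_1$. Then $|\nabla|E|^2|\le2|E||\nabla_1E|$, so it suffices to show that
\begin{equation}\label{kato}
|\nabla_2E|^2+|\nabla_3E|^2+\sum_{i<j}\sum_k\mathcal C_{ijk}^2\ge\tfrac23|\nabla_1E|^2 .
\end{equation}
We apply $2y^2+z^2\ge\frac23(y+z)^2$ to disjoint groups of terms on the left.

For $a,b\in\{2,3\}$ put $p_{ab}=\nabla_1E_{ab}$ and $q_{ab}=\nabla_aE_{1b}$, and let $s=\nabla_1E_{11}$. As $E$ is trace-free and divergence-free, $\tr p=\tr q=-s$. Also $\mathcal C_{1ab}=p_{ab}-q_{ab}$. In terms of the trace-free parts of these $2\times2$ matrices,
\[
2|q|^2+|p-q|^2=s^2+2|\mathring q|^2+|\mathring p-\mathring q|^2\ge s^2+\tfrac23|\mathring p|^2=\tfrac23(s^2+|p|^2).
\]
Next let $\{a,b\}=\{2,3\}$ and $\xi_a=\nabla_1E_{1a}$. We have $\mathcal C_{abb}=\mathcal C_{1a1}=\xi_a-\nabla_aE_{11}$ and $\nabla_aE_{aa}+\nabla_bE_{ab}=-\xi_a$, with no summation. Therefore
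\[
(\nabla_aE_{11})^2+\mathcal C_{1a1}^2+\mathcal C_{abb}^2\ge\tfrac23\xi_a^2,\qquad(\nabla_aE_{aa})^2+2(\nabla_bE_{ab})^2\ge\tfrac23\xi_a^2 .
\]
Since $|\nabla_1E|^2=s^2+|p|^2+2\xi_2^2+2\xi_3^2$, adding these inequalities gives \eqref{kato}.
\end{proof}

\section{Key Lemmas}

To a smooth function $w$ on an open subset of $M$ we associate
\begin{align*}
S&=\nabla^2w+dw\otimes dw-\tfrac13(\Delta w+|\nabla w|^2)g,\\
A&=\ep+\tfrac23\Delta w-\tfrac13|\nabla w|^2,\\
B&=\ep f+\mu+\langle\nabla f,\nabla w\rangle+\tfrac13f(\Delta w-2|\nabla w|^2),
\end{align*}
and the vector fields
\[
X=\nabla f-f\nabla w,\qquad Z=fE\nabla w-SX+AX .
\]
The metric $\bar g=e^{-2w}g$ has scalar curvature $6e^{2w}A$ and traceless Ricci tensor $\bar E=E+S$.

\begin{lemma}\label{lemdiv}
For every $w$,
\[
\dv(e^{-2w}X)=-3e^{-2w}B\qquad\text{and}\qquad\dv Z=f|S|^2-3AB .
\]
\end{lemma}

\begin{proof}
The first formula follows by expanding the left side and using \eqref{eq}. It implies
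\begin{equation}\label{d1}
\dv(AX)=e^{-2w}X(e^{2w}A)-3AB .
\end{equation}
The contracted Bianchi identity for $\bar g$ is $\dv_{\bar g}\bar E=d(e^{2w}A)$. For a trace-free symmetric tensor $T$ in dimension three, $\dv_{\bar g}T=e^{2w}(\dv T-T(\nabla w,\cdot))$. Hence
\[
\dv(\bar EX)=\langle\bar E,\nabla X+dw\otimes X\rangle+e^{-2w}X(e^{2w}A).
\]
The symmetric part of $\nabla X+dw\otimes X$ is $\nabla^2f-f(\nabla^2w+dw\otimes dw)$, whose trace-free part is $f(E-S)$. Thus
\begin{equation}\label{d2}
\dv(\bar EX)=f(|E|^2-|S|^2)+e^{-2w}X(e^{2w}A).
\end{equation}
Now $Z=E\nabla f-\bar EX+AX$ and $\dv(E\nabla f)=f|E|^2$, so \eqref{d1} and \eqref{d2} give the second formula.
\end{proof}

We next compute the flux of $Z$. The symbol $\nabla^\top$ denotes the tangential gradient.

\begin{lemma}\label{lemflux}
Let $\delta\ge0$ be small, and suppose that $\partial_\nu w$ equals a constant $c$ on $\Sigma=\Sigma_i^\delta$. Then
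\begin{align*}
\int_\Sigma\langle Z,\nu\rangle={}&\int_\Sigma\Big[(|\nabla f|+\delta c)(c^2-Hc-\ep)+\delta c\,E(\nu,\nu)\Big]\\
&+\delta\int_\Sigma(cg-\II)(\nabla^\top w,\nabla^\top w).
\end{align*}
\end{lemma}

\begin{proof}
On $\Sigma$ we have $X=-(|\nabla f|+\delta c)\nu-\delta\nabla^\top w$, so
\begin{align*}
\langle Z,\nu\rangle={}&(|\nabla f|+\delta c)\big(S(\nu,\nu)-A\big)+\delta S(\nabla^\top w,\nu)\\
&+\delta c\,E(\nu,\nu)+\delta E(\nabla^\top w,\nu).
\end{align*}
Using $\Delta w=\nabla^2w(\nu,\nu)+Hc+\Delta_\Sigma w$ and the constancy of $c$, we find
\[
S(\nu,\nu)-A=c^2-Hc-\ep-\Delta_\Sigma w,\qquad S(\nabla^\top w,\nu)=(cg-\II)(\nabla^\top w,\nabla^\top w).
\]
By \eqref{eq}, $U(|\nabla f|)=-\delta E(U,\nu)$ for $U$ tangent to $\Sigma$. Integration by parts then gives
\[
-\int_\Sigma(|\nabla f|+\delta c)\Delta_\Sigma w=-\delta\int_\Sigma E(\nabla^\top w,\nu),
\]
which cancels the last term of $\langle Z,\nu\rangle$.
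\end{proof}

The conformal factor needed for Theorem \ref{thmA} is supplied by the next lemma.

\begin{lemma}\label{lemLN}
Fix a component $\Sigma_j$ and real numbers $c_i$, $i\ne j$. There is a smooth function $w$ on $M\setminus\Sigma_j$ such that
\[
A=-e^{-2w},\qquad\partial_\nu w=c_i\ \text{ on }\Sigma_i\quad(i\ne j),
\]
and such that, near $\Sigma_j$,
\begin{equation}\label{asym}
w=\log(f/k_j)+u,\qquad|u|+f|\nabla u|+f^2|\nabla^2u|=O(f^{3/2}).
\end{equation}
\end{lemma}

\begin{proof}
Choose $w_0\in C^\infty(M\setminus\Sigma_j)$ equal to $\log(f/k_j)$ near $\Sigma_j$, with $\partial_\nu w_0=c_i$ on the other components. Let $R_0$ and $\Delta_0$ be the scalar curvature and the Laplacian of $g_0=e^{-2w_0}g$. Near $\Sigma_j$, \eqref{eq} gives
\[
R_0=-6P/k_j^2,\qquad P=|\nabla f|^2+\ep f^2+2\mu f,\qquad\nabla P=2fE\nabla f .
\]
Thus $R_0+6$ is $f^2$ times a function that is smooth up to $\Sigma_j$. Moreover,
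\[
\Delta_0f^{3/2}=k_j^{-2}f^{3/2}\big(-\tfrac34|\nabla f|^2+\tfrac32f\Delta f\big)\le0\quad\text{near }\Sigma_j .
\]
We look for $w=w_0-2\log\psi$. The metric $\psi^4g_0$ must have scalar curvature $-6$, so the problem becomes
\begin{equation}\label{yam}
8\Delta_0\psi=(R_0+6\psi^4)\psi,\qquad\partial_\nu\psi=0\ \text{ on }\Sigma_i\quad(i\ne j).
\end{equation}

Let $U_t$ be the collar of $\Sigma_j$ on which $f<t$. Fix $\delta>0$ so that the formulas above hold on $\overline{U_\delta}\setminus\Sigma_j$. Choose $b\ge1$ with $R_0+6b^4\ge0$ everywhere. Then choose $a$ with $a\delta^{3/2}\ge b$ and $|R_0+6|\le6af^{3/2}$ on $U_\delta$. For $0<t<\delta$, consider \eqref{yam} on $M\setminus U_t$ with $\psi=1$ on $\Sigma_j^t$. The constants $0$ and $b$ are a subsolution and a supersolution, so there is a smooth solution $0\le\psi_t\le b$. It is positive by the strong maximum principle and the Hopf lemma.

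We claim that
\begin{equation}\label{barrier}
|\psi_t-1|\le af^{3/2}\quad\text{on }U_\delta\setminus U_t .
\end{equation}
This holds on $\Sigma_j^t$ and on $\Sigma_j^\delta$. At a positive interior maximum of $\psi_t-1-af^{3/2}$ we would have $\Delta_0\psi_t\le0$ and $R_0+6\psi_t^4>0$. At a negative interior minimum of $\psi_t-1+af^{3/2}$ we would have $\Delta_0\psi_t\ge0$ and $R_0+6\psi_t^4<0$. Both contradict \eqref{yam}, and the claim follows.

By elliptic estimates, $\psi_t$ converges along a sequence $t\to0$, smoothly on compact subsets of $M\setminus\Sigma_j$, to a solution $\psi$ of \eqref{yam}. The limit satisfies $|\psi-1|\le af^{3/2}$ near $\Sigma_j$, and it is positive for the same reason as before. Finally,
\[
8\Delta_0(\psi-1)=(R_0+6)\psi+6\psi(\psi^4-1).
\]
For $p$ near $\Sigma_j$, consider the $g$-ball centered at $p$ whose radius is a small fixed multiple of $f(p)$. In the metric $f(p)^{-2}g$, the coefficients of this equation are uniformly controlled on that ball, and $R_0+6$ has $C^1$ norm $O(f(p)^2)$. Interior $C^{1,\alpha}$ estimates followed by Schauder estimates bound the $C^2$ norm of $\psi-1$ on the half ball by $O(f(p)^{3/2})$. Scaling back gives \eqref{asym} with $u=-2\log\psi$.
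\end{proof}

For Theorem \ref{thmB} we need a Sobolev inequality for the quadratic form
\[
\mathcal Q(\psi)=\int_M\big(f|\nabla\psi|^2+(2\ep f+\mu)\psi^2\big).
\]
Up to a constant factor, this is the Yamabe energy of $\psi$ for the singular four-dimensional metric $g+f^2dt^2$. The coefficient $2\ep f+\mu$ may be negative, so the positivity of $\mathcal Q$ is part of the statement.

\begin{proposition}\label{propSob}
If $\Lambda>0$, then every smooth positive function $\psi$ on $M$ satisfies
\[
\mathcal Q(\psi)\ge\Big(\frac43\Lambda\int_Mf\psi^4\Big)^{1/2}.
\]
\end{proposition}

\begin{proof}
For small $\delta>0$ we work on the connected manifold $M_\delta=\{f\ge\delta\}$. Let $c$ be the locally constant function on $\partial M_\delta$ whose value on $\Sigma_i^\delta$ is the minimum of the principal curvatures of $\Sigma_i^\delta$. Then $cg-\II\le0$, and this value tends to $H_i/2$ as $\delta\to0$. Set
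\[
\Lambda_\delta=-\int_{\partial M_\delta}\Big[(|\nabla f|+\delta c)(c^2-Hc-\ep)+\delta c\,E(\nu,\nu)\Big],
\]
so that $\Lambda_\delta\to\Lambda$. Take $\delta$ small enough that $\Lambda_\delta>0$ and $|\nabla f|+\delta c>0$ on $\partial M_\delta$. Lemmas \ref{lemdiv} and \ref{lemflux} give
\begin{equation}\label{AB}
\Lambda_\delta\le3\int_{M_\delta}AB\qquad\text{whenever }\partial_\nu w=c\text{ on }\partial M_\delta .
\end{equation}
In terms of $\phi=e^{-w}$, the boundary condition is $\partial_\nu\phi+c\phi=0$, and a direct computation shows that
\begin{equation}\label{P}
fA+B=\frac{\mathcal P\phi}{\phi},\qquad\text{where}\quad\mathcal P\phi=-\dv(f\nabla\phi)+(2\ep f+\mu)\phi .
\end{equation}
Let $\theta$ be the first eigenvalue of $\mathcal P\phi=\theta f\psi^2\phi$ on $M_\delta$ with this boundary condition, and let $\phi_1>0$ be a first eigenfunction.

We claim that $\theta>0$. Otherwise there are $\gamma\ge0$ and a positive solution of $\mathcal P\phi=-\gamma f\phi^3$ with the same boundary condition. Indeed, if $\theta=0$ take $\gamma=0$ and $\phi=\phi_1$. If $\theta<0$ take $\gamma=1$, and use a small and a large multiple of $\phi_1$ as subsolution and supersolution. For $w=-\log\phi$, \eqref{P} gives $A=-\gamma e^{-2w}-B/f$. By Lemma \ref{lemdiv},
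\[
3\int_{M_\delta}AB\le\gamma\int_{M_\delta}\dv(e^{-2w}X)=-\gamma\int_{\partial M_\delta}e^{-2w}(|\nabla f|+\delta c)\le0 .
\]
This contradicts \eqref{AB} and proves the claim.

Now take $w=-\log\phi_1$. Since $4fAB\le(fA+B)^2=\theta^2f^2\psi^4$, \eqref{AB} yields $\Lambda_\delta\le\frac34\theta^2\int_{M_\delta}f\psi^4$. Using $\theta>0$, and then $\psi$ as a test function for $\theta$, we obtain
\begin{align*}
\Big(\frac43\Lambda_\delta\int_{M_\delta}f\psi^4\Big)^{1/2}&\le\theta\int_{M_\delta}f\psi^4\\
&\le\int_{M_\delta}\big(f|\nabla\psi|^2+(2\ep f+\mu)\psi^2\big)+\delta\int_{\partial M_\delta}c\,\psi^2 .
\end{align*}
Letting $\delta\to0$ finishes the proof.
\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{thmA}}
\begin{proof}
If $\partial M$ is connected, both inequalities follow from \eqref{basic}. Equality then means $E=0$, which by Theorem \ref{thmMT} characterizes geodesic balls. So we assume that $\partial M$ is disconnected, and we show that both inequalities are strict.

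Let $w$ be given by Lemma \ref{lemLN}, with constants $c_i$ to be chosen, and put
\[
Y=Z-AX=fE\nabla w-SX .
\]
Since $A=-e^{-2w}$, Lemma \ref{lemdiv} gives $\dv(AX)=-3AB$, and hence $\dv Y=f|S|^2$. Near $\Sigma_j$, \eqref{asym} and \eqref{eq} give
\[
X=-f\nabla u=O(f^{3/2}),\qquad f\nabla w=\nabla f+O(f^{3/2}),\qquad S=E+O(f^{-1/2}).
\]
Thus $Y=E\nabla f+O(f)$, and the flux of $Y$ through $\Sigma_j^\delta$ tends to the quantity \eqref{GB} as $\delta\to0$. For $i\ne j$ we have $\langle X,\nu\rangle=-k_i$ on $\Sigma_i$, so Lemma \ref{lemflux} with $\delta=0$ gives
\[
\int_{\Sigma_i}\langle Y,\nu\rangle=-k_i\int_{\Sigma_i}\big(e^{-2w}+\ep+H_ic_i-c_i^2\big).
\]
The divergence theorem now yields
\begin{equation}\label{master}
\begin{split}
k_j\big(2\pi\chi(\Sigma_j)-C_j|\Sigma_j|\big)={}&\int_Mf|S|^2\\
&+\sum_{i\ne j}k_i\int_{\Sigma_i}\big(e^{-2w}+\ep+H_ic_i-c_i^2\big).
\end{split}
\end{equation}

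First choose $c_i=H_i/2$. The integrand over $\Sigma_i$ is then $e^{-2w}+C_i>C_i$, and \eqref{A2} follows with strict inequality.

Next choose $c_i=0$. Strict inequality in \eqref{A1} follows once we know that $e^{-2w}+\ep>0$. This is clear if $\ep\ge0$, so let $\ep<0$. For $\phi=e^{-w/2}$, the equation $A=-e^{-2w}$ reads
\[
\Delta\phi=\tfrac34\phi(\phi^4+\ep).
\]
Put $\phi_*=(-\ep)^{1/4}$ and $\eta=\phi-\phi_*$. Then $\Delta\eta=q\eta$ with $q=\frac34\phi(\phi+\phi_*)(\phi^2+\phi_*^2)>0$. Since $\eta\to+\infty$ at $\Sigma_j$, the function $\eta$ is nonconstant and attains its minimum on $M\setminus\Sigma_j$. A nonpositive minimum is excluded in the interior by the strong maximum principle. It is excluded on $\Sigma_i$, $i\ne j$, by the Hopf lemma, because $\partial_\nu\eta=0$ there. Hence $\eta>0$, that is, $e^{-2w}+\ep>0$.
\end{proof}

\begin{remark}
The derivation of \eqref{master} also works for $\mu=0$. Taking $j$ with $k_j$ minimal, we see that a compact static three-manifold with $R=6$, whose potential vanishes exactly on the boundary, has total boundary area at most $4\pi$, whatever the number of components.
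\end{remark}

\subsection{Proof of Corollary \ref{corA}}
\begin{proof}
A connected $d$-sheeted cover of $M$ is again a Miao-Tam critical metric. It has the same set of values $k_i$, and its $\Lambda$ is $d$ times that of $M$. Apply \eqref{A2} to the cover, at a component where $|\nabla f|$ takes its least boundary value $k_{\min}$. Since $\chi\le2$ and all $C_i>0$,
\[
d\,k_{\min}\sum_iC_i|\Sigma_i|\le d\Lambda\le4\pi k_{\min}.
\]
So the subgroups of finite index in $\pi_1(M)$ have bounded index. Fundamental groups of compact three-manifolds are residually finite, by Hempel's theorem \cite{Hem} and geometrization (see \cite{AFW}). Therefore $\pi_1(M)$ is finite, and the universal cover gives \eqref{total}.

If equality holds, the universal cover is a geodesic ball by Theorem \ref{thmA}. The deck group acts freely on it, so it is trivial by Brouwer's fixed point theorem. The converse is clear.

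Finally, \eqref{A1} gives $\chi(\Sigma_i)>0$. If $M$ is orientable, each $\Sigma_i$ is therefore a sphere. Filling these spheres with balls produces a closed manifold with finite fundamental group, which is a spherical space form by Perelman's elliptization theorem.
\end{proof}

\subsection{Proof of Theorem \ref{thmB} and Corollary \ref{corB}}
\begin{proof}
Suppose that $(M,g)$ is not a geodesic ball, so that $E\not\equiv0$ by Theorem \ref{thmMT}. We will prove that
\begin{equation}\label{gap}
\int_Mf|E|^2>2\Lambda .
\end{equation}
We may assume $\Lambda>0$. Put $\sigma=|E|^2$ and $\psi=(\sigma+\tau^2)^{1/6}$, with $\tau>0$. Then
\[
\dv(f\nabla\psi)=\frac{\psi}{3(\sigma+\tau^2)}\Big(\frac12\dv(f\nabla\sigma)-\frac5{12}\,\frac{f|\nabla\sigma|^2}{\sigma+\tau^2}\Big).
\]
Lemmas \ref{lemBochner} and \ref{lemKato}, together with the algebraic inequality $6\tr E^3\ge-\sqrt6|E|^3$, give
\[
\dv(f\nabla\psi)\ge\Big(2\ep f+\mu-\sqrt{\tfrac23}\,f|E|\Big)\frac{\sigma}{\sigma+\tau^2}\,\psi .
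\]
Multiply by $\psi$ and integrate. There is no boundary term, since $f=0$ on $\partial M$. As $\tau^2\psi^2/(\sigma+\tau^2)\le\tau^{2/3}$, we get
\[
\mathcal Q(\psi)\le\sqrt{\tfrac23}\int_Mf|E|\psi^2+O(\tau^{2/3}).
\]
Apply Proposition \ref{propSob}, let $\tau\to0$, and use the Cauchy-Schwarz inequality:
\[
\Big(2\Lambda\int_Mf|E|^{4/3}\Big)^{1/2}\le\int_Mf|E|^{5/3}\le\Big(\int_Mf|E|^2\int_Mf|E|^{4/3}\Big)^{1/2}.
\]
Thus $2\Lambda\le\int_Mf|E|^2$. If equality held, $|E|$ would be proportional to $|E|^{2/3}$, and by continuity $|E|$ would be a positive constant. Lemma \ref{lemBochner} at a boundary point would then give $\mu|E|^2=0$, which is impossible. This proves \eqref{gap}.

Combining \eqref{gap} with \eqref{basic} gives \eqref{B1}, and hence \eqref{B2}. The optimality of the constant is proved in Section \ref{secsharp}.

For Corollary \ref{corB} we have $\mu=\frac12$ and $H_i=1/k_i$. Integrating the trace equation in \eqref{eq} gives $\sum_ik_i|\Sigma_i|=3\int_M(\ep f+\frac12)$. Therefore
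\[
2\Lambda=\frac{R^2}6\int_Mf+\frac R2\Vol(M)+\frac12\int_{\partial M}H,
\]
and the corollary follows from \eqref{gap}.
\end{proof}

\subsection{Optimality of the constants}\label{secsharp}

We use the metrics of Example \ref{exwarped}. Let $(N,g_N)$ be a closed surface of constant curvature $K_0$. Let $r(t)>0$ be an even solution of
\[
r''=\frac m{r^2}-\ep r,\qquad r'^2=K_0-\frac{2m}r-\ep r^2,
\]
with $m>0$. The metric $g=dt^2+r^2g_N$ has scalar curvature $6\ep$, and $E$ has eigenvalues $(-2,1,1)\,m/r^3$. A function $f(t)$ solves \eqref{eq}, for a real number $\mu$, if and only if
\begin{equation}\label{ode}
f''=-\Big(\frac{2m}{r^3}+\ep\Big)f-\mu,\qquad r'f'=r''f-\mu r .
\end{equation}
The first equation implies that $r'f'-r''f+\mu r$ is constant. So if $\mu=r''(0)/r(0)$, the even solution $F$ of the first equation with $F(0)=1$ solves both, and so does $F+cr'$ for every $c\in\mathbb R$. If $\mu\ne0$, dividing by $2\mu$ gives a solution of \eqref{MT}. On a boundary slice $\Sigma$ we have $C|\Sigma|=(r'^2+\ep r^2)|N|$.

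\emph{The constant $4\pi/3$.} Take $N=\mathbb S^2$, $\ep=1$ and $r(0)=r_0$. Then $m=r_0(1-r_0^2)/2$ and $\mu=(1-3r_0^2)/(2r_0^2)$. For $r_0=1/\sqrt3$ we have $r\equiv r_0$ and $F=\cos(\sqrt3\,t)$. For $r_0$ slightly smaller, $\mu>0$, and $F$ has a first positive zero $t_0$ close to $\pi/(2\sqrt3)$. The quotient of $[-t_0,t_0]\times\mathbb S^2$ by $(t,x)\mapsto(-t,-x)$ is $\mathbb{RP}^3$ minus a ball. It is an oriented Miao-Tam critical metric with $R=6$, nonnegative potential and connected boundary. As $r_0\to1/\sqrt3$,
\[
C|\partial M|=4\pi\big(r'(t_0)^2+r(t_0)^2\big)\longrightarrow\frac{4\pi}3 .
\]

\emph{The constant $4\pi$ for disconnected boundary.} Take $N=\mathbb S^2$, $\ep=0$, $r(0)=1$ and $m=\mu=\frac12$. By \eqref{ode}, $(F/r')'=-r/(2r'^2)$ for $t\neq0$. So the odd function $F/r'$ decreases from $+\infty$ to $-\infty$ on $(0,\infty)$. Hence $F+cr'$ has exactly two zeros $t_-<0<t_+$, it is positive between them, and $t_+\to\infty$ as $c\to\infty$. On the slice $t=t_+$ we get $C|\Sigma|=4\pi(1-1/r(t_+))\to4\pi$. Thus \eqref{A1}, \eqref{A2} and \eqref{total} are asymptotically sharp on $[t_-,t_+]\times\mathbb S^2$.

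\subsection{Proof of Theorem \ref{thmC}}\label{sec4d}
\begin{proof}
Here $n=4$ and $R=0$. The potential in \eqref{MT} is strictly superharmonic, hence positive in the interior. After multiplying it by $3$, we have
\[
\nabla^2f=fRic-g,\qquad\Delta f=-4 .
\]
On the boundary $\II=g/k$ and $H=3/k$, where $k=|\nabla f|$. In particular, $\partial M$ is strictly convex. So any two distinct points $p,q\in\partial M$ are joined by a minimizing unit speed geodesic $\gamma:[0,L]\to M$ which meets $\partial M$ only at its endpoints, and does so transversally. Put $a=-\langle\gamma'(0),\nu\rangle>0$ and $b=\langle\gamma'(L),\nu\rangle>0$. Let $J(s)$ be the volume density along $\gamma$ in polar coordinates centered at $p$. We claim that
\begin{equation}\label{chord}
J(L)\le4\,k(p)k(q)\,ab\,L,
\end{equation}
and that equality forces $\rho:=Ric(\gamma',\gamma')\equiv0$.

We may assume $J(L)>0$. For $u=\log(J/s^3)$, the Riccati inequality reads $u''+2u'/s+u'^2/3\le-\rho$. Thus $(su)''\le-s\rho$. With $f_0(s)=s(L-s)/2$, integrating twice gives
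\[
u(L)\le-\frac2L\int_0^Lf_0\rho\,ds .
\]
Write $f\circ\gamma=f_0e^y$. The function $y$ is smooth on $[0,L]$, with $e^{y(0)}=2k(p)a/L$ and $e^{y(L)}=2k(q)b/L$. The equation $(f\circ\gamma)''=\rho\,f\circ\gamma-1$ becomes
\[
f_0\rho=e^{-y}-1+2f_0'y'+f_0y''+f_0y'^2 .
\]
Integration by parts yields
\[
\int_0^Lf_0\rho\,ds=\int_0^L\big(e^{-y}-1+y+f_0y'^2\big)ds-\frac L2\big(y(0)+y(L)\big).
\]
The integrand on the right is nonnegative, so $u(L)\le y(0)+y(L)$, which is \eqref{chord}. Equality forces $y\equiv0$, and then $\rho\equiv0$.

Let $\mathcal M_p$ be the set of inward unit vectors $\xi$ at $p$ whose geodesic returns to $\partial M$ and is minimizing up to its first return time $L$. The exit map $\xi\mapsto q$ is smooth near $\mathcal M_p$, has Jacobian $J(L)/b$, and sends $\mathcal M_p$ onto $\partial M\setminus\{p\}$. The area formula and \eqref{chord} give
\[
\int_{\partial M}\frac1k\le\int_{\mathcal M_p}\frac{J(L)}{k(q)\,b}\,d\xi\le4k(p)\int_{\mathcal M_p}aL\,d\xi .
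\]
Divide by $k(p)$ and integrate over $p\in\partial M$. By Santal\'o's formula, $\int_{\partial M}\int_{\mathcal M_p}aL\,d\xi$ is the Liouville measure of the set of unit vectors tangent to these minimizing geodesics. It is therefore at most $|\mathbb S^3|\Vol(M)=2\pi^2\Vol(M)$. Hence
\[
\Big(\int_{\partial M}\frac1k\Big)^2\le8\pi^2\Vol(M),
\]
which is the stated inequality.

If equality holds, then almost every unit vector is tangent to a geodesic for which \eqref{chord} is an equality. Thus $Ric=0$, and $(M,g)$ is a Euclidean ball by Theorem \ref{thmMT}. Euclidean balls do give equality. Finally, for connected boundary, $\Delta f=-4$ gives $4\Vol(M)=3|\partial M|/H$, and the inequality becomes $H^3|\partial M|\le54\pi^2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Amb} L. Ambrozio, \emph{On static three-manifolds with positive scalar curvature}, J. Differential Geom. 107 (2017), 1--45.

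\bibitem{AFW} M. Aschenbrenner, S. Friedl and H. Wilton, \emph{3-Manifold Groups}, European Mathematical Society, 2015.

\bibitem{BBR} H. Baltazar, R. Batista and E. Ribeiro Jr, \emph{Geometric inequalities for critical metrics of the volume functional}, arXiv:1810.09313.

\bibitem{BLF} E. Barbosa, L. de Lima and A. Freitas, \emph{The generalized Pohozaev-Schoen identity and some geometric applications}, Comm. Anal. Geom. 28 (2020).

\bibitem{BS} A. Barros and A. Da Silva, \emph{Rigidity for critical metrics of the volume functional}, arXiv:1706.07367.

\bibitem{BDRR} R. Batista, R. Di\'ogenes, M. Ranieri and E. Ribeiro Jr, \emph{Critical metrics of the volume functional on compact three-manifolds with smooth boundary}, J. Geom. Anal. 27 (2017); arXiv:1603.05456.

\bibitem{BGH} W. Boucher, G. Gibbons and G. Horowitz, \emph{Uniqueness theorem for anti-de Sitter spacetime}, Phys. Rev. D 30 (1984), 2447--2451.

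\bibitem{CEM} J. Corvino, M. Eichmair and P. Miao, \emph{Deformation of scalar curvature and volume}, Math. Ann. 357 (2013), 551--584.

\bibitem{Cr} C. Croke, \emph{A sharp four dimensional isoperimetric inequality}, Comment. Math. Helv. 59 (1984), 187--192.

\bibitem{DGR} R. Di\'ogenes, J. Gon\c calves and E. Ribeiro Jr, \emph{Spectral properties for critical metrics of the volume functional}, arXiv:2609.18717.

\bibitem{DPR} R. Di\'ogenes, N. Pinheiro and E. Ribeiro Jr, \emph{Integral and boundary estimates for critical metrics of the volume functional}, arXiv:2207.12344.

\bibitem{Gur} M. Gursky, \emph{Four-manifolds with $\delta W^+=0$ and Einstein constants of the sphere}, Math. Ann. 318 (2000), 417--431.

\bibitem{GL} M. Gursky and C. LeBrun, \emph{On Einstein manifolds of non-negative sectional curvature}, Ann. Global Anal. Geom. 17 (1999), 315--328.

\bibitem{Hem} J. Hempel, \emph{Residual finiteness for 3-manifolds}, in Combinatorial Group Theory and Topology, Ann. of Math. Stud. 111, Princeton, 1987, 379--396.

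\bibitem{LN} C. Loewner and L. Nirenberg, \emph{Partial differential equations invariant under conformal or projective transformations}, in Contributions to Analysis, Academic Press, 1974, 245--272.

\bibitem{MT1} P. Miao and L.-F. Tam, \emph{On the volume functional of compact manifolds with boundary with constant scalar curvature}, Calc. Var. Partial Differential Equations 36 (2009), 141--171.

\bibitem{MT2} P. Miao and L.-F. Tam, \emph{Einstein and conformally flat critical metrics of the volume functional}, Trans. Amer. Math. Soc. 363 (2011), 2907--2937.

\bibitem{Ob} M. Obata, \emph{The conjectures on conformal transformations of Riemannian manifolds}, J. Differential Geom. 6 (1971), 247--258.

\bibitem{Shen} Y. Shen, \emph{A note on Fischer-Marsden's conjecture}, Proc. Amer. Math. Soc. 125 (1997), 901--905.

\end{thebibliography}

\end{document}
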